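\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\id}{\mathbb{I}}
\newcommand{\Lam}{\Lambda}
\newcommand{\lam}{\lambda}
\newcommand{\pt}{\partial}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}
\title[The global relation for the SS equation]{The Sasa-Satsuma equation on the interval: large data and unique solvability of the global relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the initial-boundary value problem for the Sasa-Satsuma (SS) equation on $0<x<L$. Assuming that a solution exists and that the initial data vanish, Xu, Zhu and Fan derived from the global relation a nonlinear system for the three unknown boundary values. We allow arbitrary smooth compatible data. We prove that one entry of the global relation, at one time, determines the unknown values uniquely, is equivalent to an explicit system of integral equations, and is solvable exactly when the initial-boundary value problem is. We also prove solvability on $[0,T]$ for data of any size, provided that $L\ge Ce^{CT}$, where $C$ depends only on that size. The main tool is an estimate of the boundary flux obtained from the Lax pair. Letting $L\to\infty$ gives global solutions of the SS and focusing modified KdV equations on the half-line with no smallness condition.
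\end{abstract}

\maketitle

\section{Introduction}

An evolution equation with a Lax pair \cite{lax} can be solved on the line by inverse scattering \cite{ggkm}. For initial-boundary value (IBV) problems the corresponding tool is the unified transform of Fokas \cite{f1}, which leads to a Riemann-Hilbert problem. The jump of this problem depends on more boundary values than one may prescribe. The missing ones must be found from a constraint called the global relation, so the method solves the IBV problem only as far as this constraint can be solved.

On a finite interval the method was developed for $2\times2$ Lax pairs in \cite{bs,bfs}, where a solution is built from boundary values that are assumed to satisfy the global relation. For the nonlinear Schr\"odinger equation with zero initial data, Lenells and Fokas \cite{lf} reduced that relation to a system which can be solved to each order of a small-amplitude expansion. Lax pairs of size $3\times3$ were treated in \cite{l2012,xf1,xf2}. Our starting point is the work of Xu, Zhu and Fan \cite{xzf} on the Sasa-Satsuma equation on the interval. Assuming that a solution exists, they represent it by a Riemann-Hilbert problem. Their main result \cite[Theorem 4.2]{xzf} is a nonlinear system which the unknown boundary values must satisfy when the initial data vanish. They do not show that this system has a solution, or that it has only one.

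The PDE results known to us do not fill this gap for large boundary data. For higher-order nonlinear Schr\"odinger equations on an interval, global solutions with zero boundary data are obtained in \cite{ccfsv}. Local solutions with nonzero boundary data and a power nonlinearity are obtained in \cite{mmo}. On the half-line, the global results of Faminskii \cite{fam} require zero boundary data or a quadratic nonlinearity. The global result of Colliander and Kenig for the focusing modified KdV equation \cite[Theorem 1.2]{ck} requires boundary data that are small in $L^2$. The obstacle is that the flux of mass through the boundary contains the unknown value of $u_{xx}$, and the energy bounds this flux only by a superlinear power of the mass.

In this paper we prove two results, both for arbitrary smooth initial data.
\begin{itemize}
\item For initial and boundary data of any size, the solution exists on $[0,T]$ as soon as $L\ge Ce^{CT}$, with an $H^1$ bound independent of $L$ (Theorem \ref{exist}). On the half-line a solution exists for all time (Corollary \ref{half}).
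\item The global relation is equivalent to an explicit system for the unknown boundary values. Both have exactly one smooth solution if $T$ is less than the lifespan of the IBV problem, and none otherwise (Theorem \ref{main}). This needs no smallness, no largeness of $L$, and no assumption on the zeros of the spectral functions.
\end{itemize}
We do not decide whether large Dirichlet data can cause blow-up on an interval of fixed length; see Remark \ref{open}.

The new ingredient in the first result is Proposition \ref{flux}, which bounds the boundary flux linearly in the mass. The idea of drawing a priori estimates from the transmission coefficient and its local conservation law comes from work on problems without boundary \cite{kvz,kt,hkv}. Here we must use values of $k$ at which that coefficient may vanish, so we average over $k$ instead of expanding in a series.

{\bf Organization of the paper:} Section 2 sets up the problem, gives the estimates on eigenfunctions and states the global relation. Section 3 proves the existence theorem. Section 4 contains the main result, on the solution of the global relation.

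\section{Spectral analysis}

\subsection{Sasa-Satsuma equation}
As in \cite{ss,xzf}, we take the equation in the form
\begin{equation}\label{SS}
u_t+u_{xxx}+6|u|^2u_x+3u(|u|^2)_x=0,\qquad 0<x<L,\quad t>0.
\end{equation}
For real $u$ it is the focusing modified KdV equation. The prescribed data are
\begin{equation}\label{data}
u(x,0)=u_0,\quad u(0,t)=g_0,\quad u(L,t)=f_0,\quad u_x(L,t)=f_1,
\end{equation}
and the unknown boundary values are
\begin{equation}\label{unk}
g_1=u_x(0,t),\qquad g_2=u_{xx}(0,t),\qquad f_2=u_{xx}(L,t).
\end{equation}
We assume that $u_0\in C^\infty[0,L]$ and $g_0,f_0,f_1\in C^\infty[0,\infty)$ are compatible: all derivatives of $g_0,f_0,f_1$ at $t=0$ agree with those computed from $u_0$ and \eqref{SS}. Because of the scaling $u\mapsto\alpha u(\alpha x,\alpha^3t)$ we may assume $L\ge1$. We write $\|\cdot\|$ for the norm of $L^2(0,L)$ and $|\cdot|$ for the Hilbert-Schmidt norm of a matrix.

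\subsection{Lax pair}
Put
\[
\Lam=\diag(1,1,-1),\qquad Q[v]=\begin{pmatrix}0&0&v\\0&0&\bar v\\-\bar v&-v&0\end{pmatrix},\qquad Q=Q[u].
\]
Equation \eqref{SS} is the compatibility condition of $\Psi_x=U\Psi$ and $\Psi_t=V\Psi$, where \cite{ss}
\begin{equation}\label{lax}
\begin{aligned}
U&=-ik\Lam+Q,\\
V&=-4ik^3\Lam+4k^2Q+2ik\Lam(Q_x-Q^2)+2Q^3-Q_{xx}+[Q_x,Q].
\end{aligned}
\end{equation}
We have $Q^\dagger=-Q$ and $\Lam Q=-Q\Lam$. The words diagonal and off-diagonal refer below to the blocks of $\Lam$. We also put
\[
D=\{k:\im k^3\ge0\},\qquad \nu(k)=\begin{cases}e^{ikL},&\im k\ge0,\\ e^{-ikL},&\im k<0.\end{cases}
\]
The set $D$ is the closure of the set $D_1\cup D_3$ of \cite{xzf}.

\subsection{The transfer matrix}
Let $u$ be a smooth solution for $0\le t\le T$. The matrix $Z(y,t,k)=\Psi(0,t,k)\Psi(y,t,k)^{-1}$ is entire in $k$, and
\begin{equation}\label{Z}
Z_y=-ZU(y),\qquad Z|_{y=0}=\id,\qquad Z_t=V(0)Z-ZV(y).
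\end{equation}

\begin{proposition}\label{transfer}
The operator norm of $Z$ is at most $e^{y|\im k|}$, and
\begin{equation}\label{Zasy}
\nu(k)\bigl(Z(L,\cdot,k)-e^{ikL\Lam}\bigr)=O(1/k)\quad\text{in }C^1[0,T],\qquad k\to\infty.
\end{equation}
For $0\le y\le L$ and $\kappa>0$, the function $a(k)=e^{iky}Z_{33}(y,t,k)$ satisfies
\begin{equation}\label{trace}
\int_{\mathbb R}\log\frac1{|a(\xi+i\kappa)|}\,d\xi\le\pi\|u(t)\|^2.
\end{equation}
\end{proposition}

\begin{proof}
The Hermitian part of $U$ is $(\im k)\Lam$, which gives the first claim. The substitution $\Psi=(\id-\frac{i}{2k}\Lam Q)\tilde\Psi$ turns $U$ into $-ik\Lam+W$, with $W$ and $W_t$ both $O(1/k)$. Duhamel's formula and Gronwall's inequality give \eqref{Zasy} for the new system. Undoing the substitution introduces factors that are $\id+O(1/k)$ in $C^1[0,T]$, so \eqref{Zasy} follows.

Inequality \eqref{trace} is a form of the classical trace formula \cite{ft}, and it can be proved directly. With $q=(u,\bar u)^T$, the third row of the first equation in \eqref{Z} gives
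\[
a(y,k)=1-\int_0^y\!\int_0^xe^{2ik(x-x')}a(x',k)\,q(x')^\dagger q(x)\,dx'dx.
\]
Since $|a|\le1$ for $\im k\ge0$, Young's inequality yields $|1-a(i\eta)|\le\|u\|^2/\eta$ for $\eta>0$. The function $-\log|a|$ is nonnegative and superharmonic in the upper half-plane. Hence, for $\eta>\kappa$,
\[
\log\frac1{|a(i\eta)|}\ge\frac1\pi\int_{\mathbb R}\frac{\eta-\kappa}{\xi^2+(\eta-\kappa)^2}\log\frac1{|a(\xi+i\kappa)|}\,d\xi.
\]
Multiply by $\eta$, let $\eta\to\infty$ and use Fatou's lemma.
\end{proof}

\subsection{The boundary eigenfunctions}
Let $\bb=(g_1,g_2,f_2)^T$ be any triple of smooth functions on $[0,T]$. It need not come from a solution. Let $V_0$ and $V_L$ be the matrix $V$ with $(u,u_x,u_{xx})$ replaced by $(g_0,g_1,g_2)$ and by $(f_0,f_1,f_2)$. The next construction is of Beals-Coifman type \cite{bc}.

\begin{proposition}\label{eig}
There is $r>0$ such that, for $k\in D$ and $|k|\ge r$, the equation $\Psi_t=V_0\Psi$ has a solution $p_0(t,k)e^{-4ik^3t\Lam}$ with
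\[
p_0(\cdot,k)=\id+O(1/k)\quad\text{in }C^1[0,T].
\]
The function $p_0$ is continuous in $k$, and analytic at interior points. The same holds for $V_L$, with a function $p_L$.
\end{proposition}

\begin{proof}
Write $V_0+4ik^3\Lam=V^d+V^o$, the sum of a diagonal and an off-diagonal part, and let $Q=Q[g_0]$, $Q_x=Q[g_1]$. For an off-diagonal $\Theta=\sum_{j=1}^6\Theta_j(t)k^{-j}$ put $\Omega=V^d+V^o\Theta$. Then
\begin{gather*}
V_0(\id+\Theta)-\Theta_t=(\id+\Theta)(-4ik^3\Lam+\Omega)+R,\\
R=-8ik^3\Lam\Theta+V^o+V^d\Theta-\Theta\Omega-\Theta_t.
\end{gather*}
The matrix $R$ is off-diagonal. Its coefficient of $k^{3-j}$ is $-8i\Lam\Theta_j$ plus terms determined by $\Theta_1,\dots,\Theta_{j-1}$. So we can choose $\Theta$ with $R=O(k^{-4})$. This gives $\Theta_1=-\frac i2\Lam Q$ and $\Theta_2=\frac14Q_x$. The coefficients of $k$ and $k^0$ in $\Omega$ are then
\[
-2i\Lam Q^2+4Q\Theta_1=0,\qquad [Q_x,Q]+4Q\Theta_2+2i\Lam Q_x\Theta_1=0.
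\]
Thus $\Omega=O(1/k)$. The solution of $\Delta_t=\Omega\Delta$, $\Delta(0)=\id$, is therefore diagonal and equals $\id+O(1/k)$ in $C^1$.

Set $p_0=(\id+\Theta)\Delta m$. The equation becomes $m_t+4ik^3[\Lam,m]=Wm$ with $W=O(k^{-4})$. Prescribe $m_{13}=m_{23}=0$ at $t=T$, and let the other entries equal those of $\id$ at $t=0$. The kernels of the resulting integral equations are $1$ and $e^{8ik^3|t-s|}$, which are bounded by $1$ on $D$. A Neumann series gives $m=\id+O(k^{-4})$, with the stated dependence on $k$. The differential equation then gives $m_t=O(1/k)$.
\end{proof}

\subsection{The global relation}
The matrix $Z(L,0,k)$ depends only on $u_0$. Given a triple $\bb$, define $B(t,k)$, entire in $k$, by
\begin{equation}\label{B}
B_t=V_0B-BV_L,\qquad B(0,k)=Z(L,0,k).
\end{equation}
In the notation of \cite{xzf}, $B(T,k)=c(T,k)e^{ikL\Lam}$. If $\bb$ comes from a solution, then $B=Z(L,\cdot,\cdot)$ by \eqref{Z}, and \eqref{Zasy} gives
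\begin{equation}\label{strong}
\nu(k)B_{13}(T,k)=O(1/k),\qquad k\to\infty,\quad k\in D.
\end{equation}
This is the relation used in \cite{xzf}, at every time. We need much less. We say that $\bb$ \emph{satisfies the global relation} if, for every $\epsilon>0$,
\begin{equation}\label{GR}
|B_{13}(T,k)|\le C_\epsilon e^{\epsilon|k|^3},\qquad k\in D.
\end{equation}
The matrices \eqref{lax} are invariant under complex conjugation combined with $k\mapsto-\bar k$ and the exchange of the indices $1,2$. Hence $B_{23}(t,k)=\overline{B_{13}(t,-\bar k)}$, and \eqref{GR} implies the same bound for $B_{23}$.

\section{The existence of the solution}

\subsection{The local solution}
The local theory follows the standard method of \cite{ros,bsz}.

\begin{proposition}\label{local}
Problem \eqref{SS}--\eqref{data} has a unique smooth solution on a maximal interval $0\le t<T^*$, where $0<T^*\le\infty$. If $T^*<\infty$, then $\|u(t)\|_{H^1}$ is unbounded.
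\end{proposition}

\begin{proof}
Let $A=-\pt_x^3$ with domain $\mathcal D=\{v\in H^3:v(0)=v(L)=v'(L)=0\}$. Both $A$ and $A^*$ are dissipative, so $A$ generates a contraction semigroup. On a time interval of length $\tau\le1$ let $X=C_tL^2_x\cap L^2_tH^1_x$, and let $X^j$ consist of the functions with $j$ time derivatives in $X$. Multiplying $v_t=Av+F$ by $(1+x)\bar v$ gives
\[
\|v\|_X\le C_L\bigl(\|v(0)\|+\|F\|_{L^1_tL^2_x}\bigr).
\]
If $v(0)\in\mathcal D$ and $F\in W^{1,1}_tL^2_x$, then $v\in X^1\cap C_t\mathcal D$, and $v_t$ solves the differentiated equation.

Write $u=v+\psi$, where $\psi$ is the quadratic polynomial in $x$ with boundary data $g_0,f_0,f_1$. Then $F=-\psi_t-n(u)$, where $n(u)$ is the nonlinear term of \eqref{SS}. The map $n$ comes from a bounded real-trilinear map $(H^1)^3\to L^2$, and $\|v(t)-v(0)\|_{H^1}\le\tau^{1/2}\|v_t\|_X$. So on a ball of $X^1$ with $v(0)$ fixed, $v\mapsto F$ is Lipschitz into $W^{1,1}_tL^2_x$ with constant $O(\tau^{1/2})$. A contraction argument gives a unique solution, for a time that depends on $\|u_0\|_{H^3}$ and the boundary data.

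The function $u_t$ solves the linearized equation, and
\[
\|n'(u)w\|_{L^1_tL^2_x}\le C\tau^{1/2}\|u\|^2_{L^\infty_tH^1_x}\|w\|_X.
\]
Hence $\|u_t\|$ and $\|u\|_{H^3}$ stay bounded on a finite time interval if $\|u\|_{H^1}$ does. This proves the continuation criterion.

Finally, suppose that $v\in X^j$ with $j\ge1$. Then $w=\pt_t^jv$ solves $w_t=Aw-n'(u)w+F_j$ with $F_j\in W^{1,1}_tL^2_x$, and $w(0)\in\mathcal D$ by compatibility. The same contraction argument, applied to this linear equation in $X$ and in $X^1$, gives $w\in X^1$. Thus $u$ is smooth in $t$, and by \eqref{SS} also in $x$.
\end{proof}

\subsection{The conservation laws}
In the rest of this section $g_1,g_2,f_2$ are the true boundary values \eqref{unk}. We fix $T$ and a number $K$ with
\begin{equation}\label{K}
\|u_0\|_{H^2(0,L)}+\|g_0\|_{C^1[0,T]}+\|f_0\|_{C^1[0,T]}+\|f_1\|_{C^1[0,T]}\le K.
\end{equation}
\emph{The constants $C$, and those implied by $O(\cdot)$, depend only on $K$.} In particular they do not depend on $L$ or $T$.

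Equation \eqref{SS} has the conserved densities \cite{ss,afm}
\begin{gather*}
e_0=|u|^2,\qquad e_1=|u_x|^2-2|u|^4,\\
e_2=|u_{xx}|^2-8|u|^2|u_x|^2-3\bigl((|u|^2)_x\bigr)^2+8|u|^6.
\end{gather*}
That is, $\pt_te_j+\pt_xJ_j=0$ for differential polynomials $J_j$. The linear part of \eqref{SS} and the scaling show that
\[
J_j=2\re\bigl(\pt_x^j\bar u\,\pt_x^{j+2}u\bigr)-|\pt_x^{j+1}u|^2+R_j.
\]
Here $R_0=6|u|^4$, and $R_j$ is a sum of monomials with $2d$ factors and $2j+4-2d$ derivatives in all, where $2\le d\le j+2$.

By \eqref{SS} and its $x$-derivative, $u_{xxx}=O(1+|u_x|)$ at both ends and $u_{xxxx}=O(1+|f_2|)$ at $x=L$. Consequently
\begin{equation}\label{J}
\begin{gathered}
J_1(0)=-|g_2|^2+O(1+|g_1|^2+|g_2|),\\
J_1(L)=-|f_2|^2+O(1+|f_2|),\qquad J_2(L)=O(1+|f_2|^2).
\end{gathered}
\end{equation}
The quantity to be controlled is $\mathcal M(t)=\|u(t)\|^2+\int_0^t|g_1|^2ds$. It satisfies
\begin{equation}\label{mass}
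\mathcal M'=2\re(\bar g_0g_2-\bar f_0f_2)+|f_1|^2+6|g_0|^4-6|f_0|^4.
\end{equation}

\begin{proposition}\label{energy}
There is $N_*=N_*(K)\ge1$ with the following property. Let $t_1\le T$, $t_1<T^*$ and $N\ge\max(N_*,t_1)$, and suppose that $\mathcal M\le N$ on $[0,t_1]$. Then
\begin{equation}\label{en}
\sup_{t\le t_1}\|u_x\|^2+\int_0^{t_1}\bigl(|g_2|^2+|f_2|^2\bigr)dt\le CN^3\Bigl(1+\frac{N^3}L\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal E=\int_0^L\frac xL(e_2-N^2e_1)\,dx$. If $N_*$ is large, \eqref{J} gives
\begin{equation}\label{Edot}
\mathcal E'\le-\tfrac14N^2|f_2|^2+CN^2+\frac1L\int_0^L(J_2-N^2J_1)\,dx.
\end{equation}

We first bound the last integral. Define $\mu\ge N$ by $N\mu^6=\|u_{xxx}\|^2+N^7$. The Gagliardo-Nirenberg inequalities, which are uniform for $L\ge1$, give
\[
\|\pt_x^iu\|\le CN^{1/2}\mu^i\quad(i\le3),\qquad \|\pt_x^iu\|_{L^\infty}\le CN^{1/2}\mu^{i+1/2}\quad(i\le2).
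\]
Integrate by parts once in each term of $J_2$ that contains a fourth derivative. The boundary terms are $O\bigl((1+|u_{xx}|)(1+|u_x|)\bigr)=O(N\mu^4)$, and the quadratic terms give $-3\|u_{xxx}\|^2$. Every other monomial of $J_2$ or $J_1$, with $2d$ factors and $l$ derivatives, has integral $O(N^d\mu^{l+d-1})$. So the rest of $J_2$ and all of $N^2J_1$ contribute $O(N^2\mu^5)$. Therefore
\[
\int_0^L(J_2-N^2J_1)\,dx\le-3N\mu^6+3N^7+CN^2\mu^5\le CN^7.
\]

Next we bound $\mathcal E$ from below. Continue $u$ to $x>L$ by $f_0+f_1(x-L)$ times a fixed cutoff function of $x-L$. This adds $O(1)$ to the squared $H^2$ norm. For $0<y<L$, now define $\mu\ge N$ by $N\mu^4=\int_y^L|u_{xx}|^2dx+N^5$. Interpolation on $(y,\infty)$ gives $\int_y^L|u_x|^2dx\le CN\mu^2$ and $|u|^2\le CN\mu$ on $(y,L)$. Since $e_2-N^2e_1\ge|u_{xx}|^2-(20|u|^2+N^2)|u_x|^2$, we get
\[
\int_y^L(e_2-N^2e_1)\,dx\ge N\mu^4-N^5-CN^2\mu^3\ge-CN^5.
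\]
The mean of the left side over $y$ is $\mathcal E$, so $\mathcal E\ge-CN^5$. Also $\mathcal E(0)\le CN^2$. Integrating \eqref{Edot} and using $t_1\le N$ proves the bound for $f_2$ in \eqref{en}.

Finally, \eqref{J} gives
\[
\frac d{dt}\int_0^Le_1\,dx\le-\tfrac12|g_2|^2+C(1+|g_1|^2+|f_2|^2),
\]
and $\int_0^Le_1\,dx\ge\frac12\|u_x\|^2-CN^3$. The other two bounds follow.
\end{proof}

Propositions \ref{local} and \ref{energy} show that
\begin{equation}\label{blow}
T^*<\infty\quad\Longrightarrow\quad\sup_{t<T^*}\mathcal M(t)=\infty.
\end{equation}

\subsection{The boundary flux}
Inserting \eqref{en} into \eqref{mass} bounds the growth of $\mathcal M$ only by a multiple of $N^{3/2}$, which allows blow-up. The Lax pair gives a bound that is linear in $N$. The reason is that $u_{xx}$ enters $V$ only through an anti-Hermitian term. It rotates the eigenfunctions, but does not appear in the equation for their length.

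\begin{proposition}\label{flux}
In the setting of Proposition \ref{energy}, let $L\ge N^3$ and $N^{-3}\le\tau\le1$. For every interval $I\subset[0,t_1]$ of length at most $\tau$ and every $\varphi\in C^1(I)$,
\begin{equation}\label{fl}
\Bigl|\int_I\varphi g_2\,dt\Bigr|+\Bigl|\int_I\varphi f_2\,dt\Bigr|\le C\|\varphi\|_{C^1(I)}\,N\tau^{1/3}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\kappa=N^{1/2}\tau^{-1/6}$, so that $1\le\kappa\le N$ and $\kappa^2\tau\le N$. Let $k=\xi+i\kappa$ with $|\xi|\le\kappa/4$. Then $\gamma=-8\im k^3$ lies between $6\kappa^3$ and $8\kappa^3$. With $\Pi=\diag(1,1,0)$, the Hermitian part of $V$ is
\begin{equation}\label{H}
\begin{gathered}
H=\tfrac12(V+V^\dagger)=\tfrac\gamma2\id-\gamma\Pi+H_1,\\
H_1=4i(\im k^2)Q-2\kappa\Lam(Q_x-Q^2).
\end{gathered}
\end{equation}
Define the following functions of $(y,t,k)$:
\begin{gather*}
P=\frac{ZZ^\dagger}{|Z|^2},\qquad \tilde P=\frac{Z^\dagger Z}{|Z|^2},\qquad \rho=\tr\Pi P,\qquad \tilde\rho=\tr\Pi\tilde P,\\
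h=\kappa y+\log\sqrt3-\log|Z|,\qquad \varepsilon=\kappa^3\tilde\rho+|H_1(y)|.
\end{gather*}
The matrix $P$ is positive with trace one. Hence $0\le\rho\le1$ and $P_{33}=1-\rho$, while $|P_{ij}|\le\rho$ and $|P_{i3}|\le\sqrt\rho$ for $i,j\le2$. We write $\langle\cdot\rangle$ for the mean over $0<y<L$ and $|\xi|\le\kappa/4$.

\emph{Step 1: the means of $h$ and $\varepsilon$.} By \eqref{Z}, $\pt_y\log|Z|=\kappa(1-2\tilde\rho)$. Together with $|Z|\ge|Z_{33}|$ this gives
\[
0\le2\kappa\int_0^y\tilde\rho\,dy'=h\le\log\sqrt3+\log\frac1{|a|}.
\]
By \eqref{trace}, the mean of $h$ over $\xi$ is at most $CN/\kappa$ for every $y$. The choice $y=L$ shows that $\langle\tilde\rho\rangle\le CN/(\kappa^2L)$. We estimate $H_1$ by \eqref{en} and the Cauchy-Schwarz inequality, and use $L\ge N^3$ and $\kappa\le N$. At every time in $[0,t_1]$ we obtain
\begin{equation}\label{means}
\begin{gathered}
0\le\langle h\rangle\le CN/\kappa,\\
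\langle\varepsilon\rangle\le C\Bigl(\frac{\kappa N}L+\frac{\kappa^2N^{1/2}+\kappa N^{3/2}}{L^{1/2}}\Bigr)\le C\kappa.
\end{gathered}
\end{equation}

\emph{Step 2: the mean of $\rho$.} By \eqref{Z} and \eqref{H},
\[
h_t=-\tr H(0)P+\tr H(y)\tilde P=\gamma\rho-\tr H_1(0)P+O(\varepsilon).
\]
The off-diagonal part of $H_1(0)$ is $O(\kappa^2+\kappa|g_1|)$ and its diagonal part is $O(\kappa)$. So
\[
|\tr H_1(0)P|\le C(\kappa^2+\kappa|g_1|)\sqrt\rho+C\kappa\le\tfrac\gamma2\rho+C\kappa+C|g_1|^2/\kappa.
\]
Take means and integrate over $I$. By \eqref{means} and $\int_I|g_1|^2dt\le N$,
\begin{equation}\label{rho}
\int_I\langle\rho\rangle\,dt\le C\kappa^{-3}\bigl(N/\kappa+\kappa\tau\bigr)\le CN\kappa^{-4}.
\end{equation}

\emph{Step 3: $g_2$ is close to a time derivative.} By \eqref{Z},
\[
P_t=V(0)P+PV(0)^\dagger-2\bigl(\tr H(0)P\bigr)P-2\Bigl\{\frac{ZH(y)Z^\dagger}{|Z|^2}-\bigl(\tr H(y)\tilde P\bigr)P\Bigr\}.
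\]
The term $\frac\gamma2\id$ of $H(y)$ cancels in the braces, and $Z\Pi Z^\dagger/|Z|^2$ is nonnegative with trace $\tilde\rho$. So the braces are $O(\varepsilon)$. Further,
\[
V(0)=-4ik^3\Lam-Q[g_2]+O(\kappa^2+\kappa|g_1|).
\]
The contribution of $-Q[g_2]$ to $\pt_tP_{13}$ is
\[
-g_2P_{33}+g_2P_{11}+\bar g_2P_{12}=-g_2+O(|g_2|\rho).
\]
The terms of size $\kappa^3$ in $V(0)$ and $H(0)$ multiply $P_{13}=O(\sqrt\rho)$. Thus
\[
|g_2+\pt_tP_{13}|\le C\bigl(|g_2|\rho+\kappa^3\sqrt\rho+\kappa^2+\kappa|g_1|+\varepsilon\bigr).
\]
Let $\|\varphi\|_{C^1}=1$. An integration by parts gives $\int_I\varphi\,\pt_tP_{13}\,dt=O(1)$. Take means, and use the Cauchy-Schwarz inequality with \eqref{en}, \eqref{means}, \eqref{rho} and $\langle\rho\rangle^2\le\langle\rho\rangle$. This yields
\[
\Bigl|\int_I\varphi g_2\,dt\Bigr|\le C\bigl(1+N^2\kappa^{-2}+\kappa N^{1/2}\tau^{1/2}+\kappa^2\tau\bigr)\le CN\tau^{1/3}.
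\]

The three steps used only \eqref{en} and the bounds $|g_0|\le C$, $\|u\|^2\le N$ and $\int_I|g_1|^2dt\le CN$. The function $u(L-x,t_1-t)$ also solves \eqref{SS} and satisfies these bounds. Applying the argument to it gives the estimate for $f_2$.
\end{proof}

\subsection{The lifespan}

\begin{theorem}\label{exist}
For every $K$ and $T$ there are positive constants $C_*=C_*(K)$ and $\epsilon_*=\epsilon_*(K,T)$ such that the following holds for all smooth compatible data satisfying \eqref{K}.
\begin{enumerate}
\item[(i)] If $L\ge C_*e^{C_*T}$, then $T<T^*$, and $\|u(t)\|_{H^1}\le C_*e^{C_*t}$ for $0\le t\le T$.
\item[(ii)] If $L\ge1$ and $\|g_0\|_{L^2(0,T)}+\|f_0\|_{L^2(0,T)}\le\epsilon_*$, then $T<T^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{mass} and \eqref{fl}, under the hypotheses of Proposition \ref{flux} the function $\mathcal M$ changes by at most $C_1N\tau^{1/3}$ on $I$, where $C_1=C_1(K)\ge1$. Fix
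\[
\tau=(4C_1)^{-3},\qquad N_j=2^j\max(N_*,4C_1,K^2),
\]
and assume that $L\ge N_j^3$ for $j=\lceil T/\tau\rceil$. We consider only times $t\le T$ with $t<T^*$, and claim that $\mathcal M\le N_j$ for $t\le j\tau$.

The claim holds for $j=0$. Suppose that it holds for some $j<\lceil T/\tau\rceil$. Note that $N_{j+1}\ge(j+1)\tau$ and $N_{j+1}^{-3}\le\tau$. For $j\tau\le t\le(j+1)\tau$, as long as $\mathcal M\le N_{j+1}$, we therefore have
\[
\mathcal M(t)\le N_j+\tfrac14N_{j+1}=\tfrac34N_{j+1}.
\]
By continuity the claim holds for $j+1$. Now \eqref{blow} gives $T<T^*$, and \eqref{en} gives the $H^1$ bound.

(ii) Take $N=\max\bigl(N_*,T,K^2+T(K^2+6K^4)+2\bigr)$. As long as $\mathcal M\le N$, \eqref{mass} and \eqref{en} give $\mathcal M\le N-2+C\epsilon_*N^3$. Choose $\epsilon_*$ with $C\epsilon_*N^3\le1$ and conclude in the same way.
\end{proof}

\begin{corollary}\label{half}
Let $u_0\in H^2(0,\infty)$ and $g_0\in C^1[0,\infty)$, with $u_0(0)=g_0(0)$. Then \eqref{SS} has a distributional solution on $x,t>0$ that is continuous up to the boundary, takes these initial and boundary values, and lies in $L^\infty(0,T;H^1(0,\infty))$ for every $T$. For real data it can be taken real.
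\end{corollary}

\begin{proof}
Approximate $g_0$ locally in $C^1$ by smooth functions, and $u_0$ in $H^2$ by smooth functions of bounded support, keeping the value at the corner. By Borel's construction, the derivatives of order three and higher at $x=0$ can be changed at an arbitrarily small cost in $H^2$. We use this to make the approximations compatible.

Solve on intervals of length $L_n\to\infty$ that contain the supports, with $f_0=f_1=0$. Fix $T$. By Theorem \ref{exist}(i), for large $n$ the solutions exist on $[0,T]$ and are bounded in $L^\infty_tH^1_x$. Their time derivatives are bounded in $L^\infty_tH^{-2}_x$. So a diagonal subsequence converges uniformly on bounded sets, with weakly convergent $x$-derivatives, and we can pass to the limit in \eqref{SS}. Real data give real approximations, by uniqueness.
\end{proof}

\begin{remark}\label{open}
The length condition in Proposition \ref{flux} reflects a real feature of the interval. Let $w$ solve $w''+4w^3=1$ with $w(0)=w'(0)=0$; it is periodic. If $\alpha L$ is a multiple of the period, then $\alpha w(\alpha x)$ is a stationary solution with $g_0=g_1=f_0=f_1=0$. Its mass $N$ is proportional to $\alpha^2L$, while $g_2=\alpha^3$. So for fixed $L$ the integral of $g_2$ can be of order $N^{3/2}$. We do not know whether $T^*$ can be finite.
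\end{remark}

\section{The solution of the global relation}

In this section $\bb=(g_1,g_2,f_2)^T$ is again an arbitrary smooth triple on $[0,T]$, and $B$ is defined by \eqref{B}. Constants may now depend on the data, $\bb$, $L$ and $T$.

As in \cite{bfs,xzf}, we use the three values of $k$ with a given $k^3$. For $\im\lam>0$, let $k_1=\lam^{1/3}$ with $0<\arg k_1<\pi/3$. Put $k_2=\omega k_1$ and $k_3=\omega^2k_1$, where $\omega=e^{2\pi i/3}$. Define
\[
\Gamma(\lam)=\begin{pmatrix}2ik_1&-1&e^{2ik_1L}\\2ik_2&-1&e^{2ik_2L}\\2ik_3e^{-2ik_3L}&-e^{-2ik_3L}&1\end{pmatrix}.
\]
Its $j$th row is $\nu(k)\,(2ike^{-ikL},-e^{-ikL},e^{ikL})$ at $k=k_j$. After division of the first column by $k_1$, all entries are bounded. Since $\im k_3\le-\frac{\sqrt3}2|k_3|$, the determinant then tends to $2i(\omega-1)$ as $\lam\to\infty$. So there is $\sigma_L\ge1$, depending only on $L$, such that
\begin{equation}\label{Gam}
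|\lam|^{1/3}|v_1|+|v_2|+|v_3|\le C|\Gamma(\lam)v|,\qquad v\in\mathbb C^3,\quad\im\lam\ge\sigma_L.
\end{equation}

\subsection{The uniqueness of the boundary values}

\begin{proposition}\label{bounded}
For every smooth triple $\bb$,
\begin{equation}\label{free}
e^{8ik^3T}\nu(k)B_{13}(T,k)=O(1/k),\qquad k\to\infty,\quad k\in D.
\end{equation}
If $\bb$ satisfies the global relation, then $\nu B$ is bounded on $[0,T]\times D$.
\end{proposition}

\begin{proof}
For $k\in D$ with $|k|\ge r$ put $Y=\nu p_0^{-1}Bp_L$. Then $Y_t=-4ik^3[\Lam,Y]$, and $Y(0,k)=\nu e^{ikL\Lam}+O(1/k)$ by \eqref{Zasy}. The vector $z=(Y_{13},Y_{23})^T$ satisfies
\[
z(t,k)=e^{-8ik^3t}z(0,k),\qquad z(0,k)=O(1/k).
\]
The other entries of $Y$ do not increase in modulus, so they are bounded. By Proposition \ref{eig},
\begin{equation}\label{Bz}
\nu\,(B_{13},B_{23})^T=\bigl(\id_{2\times2}+O(1/k)\bigr)z+O(1/k).
\end{equation}
This proves \eqref{free}.

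Now assume \eqref{GR}. For each $j$, the function $z(T,k_j(\lam))$ is analytic for $\im\lam>r^3$, and continuous and bounded on $\im\lam=r^3$. By \eqref{Bz} it is $O(e^{\epsilon|\lam|})$ for every $\epsilon>0$. The Phragm\'en-Lindel\"of theorem shows that it is bounded in this half-plane. For $0\le\im k^3\le r^3$, the function $z(T,k)$ is bounded by the formula above. Since $|z(t,k)|\le|z(T,k)|$, all of $Y$ is bounded, and hence so is $\nu B$.
\end{proof}

\begin{proposition}\label{unique}
Suppose that $\bb$ satisfies the global relation. Let $T_1\le T$ and $T_1<T^*$. Then on $[0,T_1]$ the triple $\bb$ equals the triple $\bb^u$ of boundary values \eqref{unk} of the solution.
\end{proposition}

\begin{proof}
Let $\delta=(\delta_1,\delta_2,\delta_3)^T=\bb^u-\bb$ and $Z=Z(L,t,k)$. The true matrices $V(0)$ and $V(L)$ exceed $V_0$ and $V_L$ by
\[
W_0=2ik\Lam Q[\delta_1]-Q[\delta_2]+\bigl[Q[\delta_1],Q[g_0]\bigr],\qquad W_L=-Q[\delta_3].
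\]
Put $\mathcal X=\nu p_0^{-1}(Z-B)p_L$. It vanishes at $t=0$, is bounded by Propositions \ref{transfer} and \ref{bounded}, and satisfies
\[
\mathcal X_t+4ik^3[\Lam,\mathcal X]=\nu p_0^{-1}(W_0Z-ZW_L)p_L.
\]
Let $\lam=k^3$ with $\sigma=\im\lam$ large. Integrating the $(1,3)$ entry gives
\begin{equation}\label{key}
\int_0^{T_1}e^{8i\lam t}\,\nu\bigl[p_0^{-1}(W_0Z-ZW_L)p_L\bigr]_{13}\,dt=O(e^{-8\sigma T_1}).
\end{equation}
Here and below the constants do not depend on $\lam$. By \eqref{Zasy} and Proposition \ref{eig}, the function multiplying $e^{8i\lam t}$ equals
\begin{equation}\label{split}
\nu\bigl(e^{-ikL}(2ik\delta_1-\delta_2)+e^{ikL}\delta_3\bigr)+\sum_\phi E_\phi(t,k)\phi(t).
\end{equation}
In the sum, $\phi$ runs over $k\delta_1,k\bar\delta_1,\delta_2,\bar\delta_2,\delta_3,\bar\delta_3$, and $\|E_\phi(\cdot,k)\|_{C^1}\le C/|k|$.

In this proof write $\hat\phi(\lam)=\int_0^{T_1}e^{8i\lam t}\phi\,dt$, and put
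\[
\mathcal S(\sigma)=\sup_{\im\lam=\sigma}\bigl(|\lam|^{1/3}|\hat\delta_1|+|\hat\delta_2|+|\hat\delta_3|\bigr).
\]
This is finite, by an integration by parts. It does not change when $\delta$ is conjugated, because $\lam\mapsto-\bar\lam$ preserves the line and $|\lam|$.

Fix $k$ and extend $E_\phi(\cdot,k)$ to $\mathbb R$ with $H^1$ norm $O(1/k)$. Write $E_\phi=\int_{\mathbb R}e^{8i\theta t}\tilde E(\theta)\,d\theta$. Since $(1+|\theta|)^{-2/3}$ is square integrable,
\[
\int_{\mathbb R}(1+|\theta|)^{1/3}|\tilde E(\theta)|\,d\theta\le C/|k|.
\]
Also $|\lam|\le|\lam+\theta|(1+|\theta|)$ when $\sigma\ge1$. Hence
\[
|\widehat{E_\phi\phi}(\lam)|=\Bigl|\int_{\mathbb R}\tilde E(\theta)\hat\phi(\lam+\theta)\,d\theta\Bigr|\le C\sigma^{-1/3}\mathcal S(\sigma).
\]
Apply \eqref{key} and \eqref{split} at $k_1,k_2,k_3$. The leading terms form the vector $\Gamma\hat\delta$, so \eqref{Gam} gives
\[
\mathcal S(\sigma)\le Ce^{-8\sigma T_1}+C\sigma^{-1/3}\mathcal S(\sigma).
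\]
Therefore $\mathcal S(\sigma)\le Ce^{-8\sigma T_1}$ for all large $\sigma$.

Let $\varphi\in C_c^\infty(0,T_2)$ with $T_2<T_1$. Then $|\hat\varphi(-\lam)|\le C|\lam|^{-2}e^{8\sigma T_2}$, and Parseval's identity gives
\[
\int_0^{T_1}\delta\varphi\,dt=\frac4\pi\int_{\im\lam=\sigma}\hat\delta(\lam)\hat\varphi(-\lam)\,d\lam=O\bigl(e^{-8\sigma(T_1-T_2)}\bigr).
\]
Letting $\sigma\to\infty$ shows that $\delta=0$.
\end{proof}

\subsection{The Dirichlet-to-Neumann map}
We separate the terms of \eqref{B} that are linear in the unknowns. Put
\begin{align*}
G(t,k)={}&\bigl[(V_0+4ik^3\Lam)B-B(V_L+4ik^3\Lam)\bigr]_{13}\\
&-e^{-ikL}(2ikg_1-g_2)-e^{ikL}f_2,\\
F(k)={}&\nu(k)\Bigl(Z_{13}(L,0,k)+\int_0^Te^{8ik^3t}G(t,k)\,dt\Bigr),
\end{align*}
and $\mathbf F(\lam)=(F(k_1),F(k_2),F(k_3))^T$. To first order in the amplitude, $G$ equals $4k^2e^{-ikL}g_0-e^{ikL}(4k^2f_0+2ikf_1)$. Thus $\bb$ enters $\mathbf F$ only through nonlinear terms.

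\begin{theorem}\label{main}
Let $u_0,g_0,f_0,f_1$ be any smooth compatible data, and let $T>0$ and $\sigma\ge\sigma_L$. For a smooth triple $\bb=(g_1,g_2,f_2)^T$ on $[0,T]$ the following are equivalent.
\begin{enumerate}
\item[(a)] Problem \eqref{SS}--\eqref{data} has a smooth solution on $[0,L]\times[0,T]$, and $\bb$ consists of its boundary values \eqref{unk}.
\item[(b)] The triple $\bb$ satisfies the global relation \eqref{GR}.
\item[(c)] The triple $\bb$ solves the system formed by \eqref{B} and
\begin{equation}\label{DN}
\int_0^t\bb(s)\,ds=\frac1{2\pi i}\int_{-\infty+i\sigma}^{\infty+i\sigma}e^{-8i\lam t}\,\Gamma(\lam)^{-1}\mathbf F(\lam)\,\frac{d\lam}\lam,\qquad0\le t\le T.
\end{equation}
\end{enumerate}
The integral in \eqref{DN} converges absolutely for every smooth $\bb$.

Consequently \eqref{GR} and \eqref{DN} have exactly one smooth solution if $T<T^*$, and none otherwise. In particular, with $K$ as in \eqref{K}, they have exactly one when $L\ge C_*e^{C_*T}$, however large $K$ is. The same is true when $T$ is small enough, and under the condition of Theorem \ref{exist}(ii).
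\end{theorem}

\begin{proof}
By \eqref{strong}, (a) implies (b). Assume (b). If $T^*\le T$, Proposition \ref{unique} shows that $u_{xx}(0,t)$ and $u_{xx}(L,t)$ are bounded on $[0,T^*)$. Then $\mathcal M$ is bounded by \eqref{mass}, contrary to \eqref{blow}. So $T<T^*$, and Proposition \ref{unique} with $T_1=T$ gives (a).

To treat (c), let $\bb$ be any smooth triple. Put $\hat\bb(\lam)=\int_0^Te^{8i\lam t}\bb\,dt$, and let $\mathbf c(\lam)$ be the vector with entries $\nu(k_j)B_{13}(T,k_j)$. The $(1,3)$ entry of \eqref{B} reads
\[
\pt_t\bigl(e^{8ik^3t}B_{13}\bigr)=e^{8ik^3t}\bigl(e^{-ikL}(2ikg_1-g_2)+e^{ikL}f_2+G\bigr).
\]
Multiplying by $\nu$ and integrating at $k=k_1,k_2,k_3$, we find
\[
\Gamma\hat\bb+\mathbf F=e^{8i\lam T}\mathbf c.
\]
Define
\[
\Phi(\lam)=\frac{e^{8i\lam T}\Gamma(\lam)^{-1}\mathbf c(\lam)}\lam,\qquad\Xi(t)=\int_{-\infty+i\sigma}^{\infty+i\sigma}e^{-8i\lam t}\Phi(\lam)\,d\lam.
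\]
By \eqref{Gam} and \eqref{free}, $\Phi$ is analytic and $O(|\lam|^{-4/3})$ for $\im\lam\ge\sigma$. Since $\Gamma^{-1}\mathbf F/\lam=\Phi-\hat\bb/\lam$ and $\hat\bb=O(1/\lam)$, the integral in \eqref{DN} converges absolutely. Laplace inversion gives
\[
\int_0^t\bb\,ds=-\frac1{2\pi i}\int_{-\infty+i\sigma}^{\infty+i\sigma}e^{-8i\lam t}\,\hat\bb(\lam)\,\frac{d\lam}\lam.
\]
So (c) holds if and only if $\Xi=0$ on $[0,T]$.

If (a) holds, then $\mathbf c=O(|\lam|^{-1/3})$ by \eqref{strong}. Closing the contour upwards gives $\Xi(t)=0$ for $t\le T$, which is (c).

Conversely, $|\Xi(t)|\le Ce^{8\sigma t}$, and Cauchy's formula gives
\[
\Phi(\lam)=\frac4\pi\int_0^\infty e^{8i\lam t}\,\Xi(t)\,dt,\qquad\im\lam>\sigma.
\]
If (c) holds, it follows that $|\Phi(\lam)|\le Ce^{-8T\im\lam}$ for $\im\lam\ge\sigma+1$. Hence $|\mathbf c(\lam)|\le C|\lam|^{4/3}$ there. For $0<\im\lam\le\sigma+1$, the vector $\mathbf c$ is bounded by \eqref{free}. Thus \eqref{GR} holds, and (c) implies (b).

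The remaining assertions follow from Proposition \ref{local} and Theorem \ref{exist}.
\end{proof}

\begin{remark}
In the cases listed in Theorem \ref{main}, the solution whose existence is assumed in \cite[Theorem 3.1]{xzf} does exist. The spectral functions $S(k)$ and $S_L(k)$ of that Riemann-Hilbert problem are then determined by the prescribed data, through the unique solution of \eqref{DN}.
\end{remark}

\end{document}
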